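\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the reduction of linearized elliptic Euler--Moulton
solutions of the $n$-body problem to $3$-body problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou and Long proved that the linearized Hamiltonian system at an elliptic collinear solution
of the planar $n$-body problem is the sum of one linearized Kepler problem and $n-2$ copies of
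the essential system of Euler's $3$-body solution, with modified non-negative mass parameters.
In this paper we give a short and self-contained proof. The splitting follows from the
homogeneity of the force, before any moving frame is introduced. The sign of the mass
parameters, which earlier proofs take from Conley's dynamical argument, is read off from an
identity that writes each parameter as a sum of squares over the triples of bodies. As an
example, we realize every block by a symmetric $3$-body solution, whose middle mass is positive
exactly when the parameter is below $7$.
\end{abstract}

\section{Introduction and main results}

A station placed at a collinear equilibrium between two planets drifts away from it at a rate
governed by a linear system with two degrees of freedom. With several stations on the same
line, one might expect a large coupled system. Q.~Zhou and Y.~Long showed in \cite{ZL1} of 2015
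that it always breaks into pieces already met in the $3$-body problem. The purpose of this
paper is to prove their theorem, including the spectral lemma behind it, by a few lines of
algebra.

The collinear solutions were found by L.~Euler \cite{Eu} in 1767 for three bodies, and by
F.~Moulton \cite{Mou} in 1910 for any number of bodies in any prescribed order. Let $n\ge3$, and
let $m_1,\dots,m_n>0$ be masses with $\sum_i m_i=1$. Write $f(x)=x/|x|^3$ for non-zero $x$ in
$\R$ or $\R^2$. The planar $n$-body problem is the Hamiltonian system
\begin{equation}\label{newton}
 p_i=m_i\dot q_i,\qquad \dot p_i=-\sum_{j\ne i}m_im_j\,f(q_i-q_j),\qquad p_i,q_i\in\R^2 .
\end{equation}
As usual, we fix the center of mass at the origin. A normalized collinear central configuration
consists of real numbers $a_1<\dots<a_n$ satisfying, for some $\mu>0$,
\begin{equation}\label{cc}
 \sum_{j\ne i}m_j\,f(a_i-a_j)=\mu a_i\quad(1\le i\le n),\qquad
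 \sum_i m_ia_i=0,\qquad \sum_i m_ia_i^2=1 .
\end{equation}
If $z(t)\in\R^2$ is an orbit of the Kepler problem $\ddot z=-\mu f(z)$ with eccentricity
$e\in[0,1)$, then $q_i(t)=a_iz(t)$ solves \eqref{newton}. This is the \emph{elliptic
Euler--Moulton solution} (EEM).

For $n=3$, the part of the linearized system that remains after the Kepler part is removed is
called the \emph{essential part}. In terms of the true anomaly $\theta$ it reads
(cf.\ \cite{MSS1,ZL2})
\begin{equation}\label{euler}
 \frac{d\zeta}{d\theta}=
 \begin{pmatrix}0&-I\\ I&0\end{pmatrix}
 \begin{pmatrix}I&-J\\ J&H_\beta\end{pmatrix}\zeta,
 \qquad
 H_\beta=I-\frac{\diag(2\beta+3,\,-\beta)}{1+e\cos\theta},
\end{equation}
where $\zeta\in\R^4$, $I$ is the $2\times2$ identity, and
$J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The \emph{mass parameter} is
\begin{equation}\label{beta}
 \beta=\frac{m_1(3x^2+3x+1)+m_3x^2(x^2+3x+3)}{x^2+m_2[(x+1)^2(x^2+1)-x^2]},
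 \qquad x=\frac{a_2-a_1}{a_3-a_2},
\end{equation}
where $x$ is the positive root of Euler's quintic. Both formulas are rederived below.

For general $n$, equip $\R^n$ with the inner product $\ip uv=\sum_i m_iu_iv_i$ and define
\begin{equation}\label{L}
 (Lv)_i=\sum_{j\ne i}\frac{m_j(v_i-v_j)}{|a_i-a_j|^3},
 \qquad\text{so that}\qquad
 \ip{Lu}{v}=\sum_{i<j}\frac{m_im_j(u_i-u_j)(v_i-v_j)}{|a_i-a_j|^3}.
\end{equation}
Thus $L$ is self-adjoint. It annihilates $\one=(1,\dots,1)$, and \eqref{cc} says that
$La=\mu a$ and that $\one,a$ are orthonormal. Complete these two vectors to an orthonormal
eigenbasis $\one,\ v^0=a,\ v^1,\dots,v^{n-2}$, and write
\begin{equation}\label{betal}
 Lv^l=\mu(1+\beta_l)\,v^l\quad(0\le l\le n-2),\qquad
 \beta_0=0,\qquad \beta_1\le\dots\le\beta_{n-2}.
\end{equation}
The matrix $D$ of \cite{ZL1} is $\mu I_n-L$, so $\beta_1,\dots,\beta_{n-2}$ are the parameters
$-\lambda_3/\mu,\dots,-\lambda_n/\mu$ defined there. Their positivity is a theorem of
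C.~Conley (see \cite{Pac}). We obtain it from the following identity.

\begin{lemma}\label{squares}
There are constants $c_{ijk}>0$ such that every $v\in\R^n$ with $\ip v\one=0$ satisfies
\begin{equation}\label{sos}
 \ip{Lv}{v}-\mu\ip vv=\sum_{i<j<k}c_{ijk}
 \left(\frac{v_j-v_i}{a_j-a_i}-\frac{v_k-v_j}{a_k-a_j}\right)^2 .
\end{equation}
Consequently $\beta_l>0$ for $1\le l\le n-2$.
\end{lemma}

The main result is Theorem 1.2 of \cite{ZL1}.

\begin{theorem}\label{main}
For any positive masses and any $e\in[0,1)$, a periodic linear symplectic change of variables,
with $\theta$ as the new time, turns the linearized Hamiltonian system at the EEM into the sum
of the $n-1$ independent systems \eqref{euler} with $\beta=\beta_0,\beta_1,\dots,\beta_{n-2}$.
The first is the linearized Kepler problem at $z(t)$. For $1\le l\le n-2$, the system with
$\beta=\beta_l$ is the essential part for a $3$-body EEM of the same eccentricity, with the
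mass parameter \eqref{beta} replaced by $\beta_l>0$.
\end{theorem}

\begin{remark}
(i) The study of the circular case goes back to H.~Andoyer \cite{And} of 1906. The proof in
\cite{ZL1} applies the coordinates of K.~Meyer and D.~Schmidt \cite{MS} of 2005 to the
nonlinear Hamiltonian, and then computes its Hessian block by block. In 2025, R.~Iturriaga and
E.~Maderna \cite{IM} derived the Meyer--Schmidt splitting from a general lemma on invariant
subspaces. The closest earlier treatment is that of A.~Maciejewski, M.~Przybylska and
T.~Combot \cite{MPC} of 2025. They linearize first, pass to a rotating and pulsating frame, and
diagonalize the Hessian. Section 2 shares this idea, but splits the system in the inertial
frame, where no Hessian has to be computed. The moving frame is then needed only to put a
single block in the form \eqref{euler}, and our formula for it is the composite of the
transformations in \cite{MS}.

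(ii) Both \cite{ZL1} and \cite{MPC} rely on Conley's theorem for the signs. Its standard proof
\cite{Pac,Moe1,Moe2} introduces an auxiliary linear flow, shows that the flow carries a cone of
ordered vectors into its interior, and identifies the attracting direction. Our main
simplification is to replace all of this by \eqref{sos}, which we have not seen elsewhere. Its
starting point is classical. Differences of two central configuration equations underlie the
Krediet--Laura--Andoyer equations (see \cite[Section 4]{AS}) and R.~Moeckel's lower bound for
$\tr L$ \cite{Moe1}. For $n=3$, the sum of forces around a triangle that we use appears in
the equations of relative motion \cite{BL}.

(iii) As in \cite{ZL1,ZL2}, the $\beta$ in \eqref{euler} is regarded as a free parameter. It is
not confined to the values that \eqref{beta} takes for positive masses; see Section 3. Since the
change of variables is periodic, the stability results on \eqref{euler} in \cite{MSS1,MSS2,ZL2}
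apply block by block. None of them is used in the proof.
\end{remark}

Section 2 contains the proof of Theorem \ref{main}. Section 3 gives an example, which is not
needed for the proof. Lemma \ref{squares} is proved in full in the Appendix.

\section{Splitting of the linearized $n$-body system into $3$-body blocks}

We first separate the modes in the original time $t$. Here $f'$ denotes the Jacobian matrix of
$f$ on $\R^2\setminus\{0\}$.

\begin{proposition}\label{split}
In constant linear symplectic coordinates $W_l,w_l\in\R^2$, the linearization of \eqref{newton}
at the EEM is
\begin{equation}\label{block}
 \dot w_l=W_l,\qquad \dot W_l=-\mu(1+\beta_l)\,f'(z(t))\,w_l,\qquad 0\le l\le n-2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\eta_i,\xi_i$ be the variations of $p_i,q_i$. For real $s\ne0$ we have
$f(sz)=s|s|^{-3}f(z)$, and hence $f'(sz)=|s|^{-3}f'(z)$. So the linearized system is
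$\eta_i=m_i\dot\xi_i$ together with
\begin{equation}\label{lin}
 \ddot\xi_i=-\sum_{j\ne i}m_j\,f'\big((a_i-a_j)z\big)(\xi_i-\xi_j)
 =-f'(z)\sum_{j\ne i}\frac{m_j(\xi_i-\xi_j)}{|a_i-a_j|^3}.
\end{equation}
The last sum is $L$ applied to each of the two components of $\xi$. Since
$\sum_i m_i\xi_i=\sum_i\eta_i=0$, there are unique expansions
\[
 \xi_i=\sum_{l=0}^{n-2}v^l_i\,w_l,\qquad \eta_i=m_i\sum_{l=0}^{n-2}v^l_i\,W_l .
\]
Orthonormality gives $\sum_i d\eta_i\wedge d\xi_i=\sum_l dW_l\wedge dw_l$, and \eqref{betal}
turns \eqref{lin} into \eqref{block}.
\end{proof}

Choose the axes so that $z$ turns counterclockwise with its pericenter on the positive first
axis. Then $z=rR\,(1,0)^T$, where $R=\exp(\theta J)$. If $c>0$ is the angular momentum of $z$,
the Kepler motion satisfies
\begin{equation}\label{kepler}
 r^2\dot\theta=c,\qquad \ddot r=\frac{c^2}{r^3}-\frac{\mu}{r^2},\qquad
 \frac{\mu r}{c^2}=\frac1{1+e\cos\theta}.
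\end{equation}

\begin{proposition}\label{frame}
The periodic symplectic substitution
\[
 Y=\frac1{\sqrt c}\,R^{-1}(rW-\dot r\,w),\qquad X=\frac{\sqrt c}{r}\,R^{-1}w
\]
takes the system $\dot w=W$, $\dot W=-\mu(1+\beta)f'(z)w$ to \eqref{euler}, with $\zeta=(Y,X)$.
\end{proposition}

\begin{proof}
Since $R$ is orthogonal, $dY\wedge dX=dW\wedge dw$. Use $d/d\theta=(r^2/c)\,d/dt$ and
$dR^{-1}/d\theta=-JR^{-1}$, and note that $f'(z)=r^{-3}R\,\diag(-2,1)R^{-1}$. By \eqref{kepler},
\begin{align*}
 \frac{dX}{d\theta}+JX&=\frac{r^2}{\sqrt c}\,R^{-1}\frac{d}{dt}\Big(\frac wr\Big)=Y,\\
 \frac{dY}{d\theta}+JY&=\frac{r^2}{c^{3/2}}\,R^{-1}(r\dot W-\ddot r\,w)
 =\Big[\frac{\mu r}{c^2}\big((1+\beta)\diag(2,-1)+I\big)-I\Big]X=-H_\beta X .
\end{align*}
These are the two rows of \eqref{euler}.
\end{proof}

It remains to check that our parameter is the classical one.

\begin{lemma}\label{three}
For $n=3$, the number $\beta_1$ equals \eqref{beta}.
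\end{lemma}

\begin{proof}
Rescaling $a$ multiplies $L$ and $\mu$ by the same factor. So we may take $a_2-a_1=x$ and
$a_3-a_2=1$, and we put $y=x+1$. The differences of consecutive equations in \eqref{cc} are
\begin{equation}\label{gaps}
 \mu x=(m_1+m_2)x^{-2}-m_3(1-y^{-2}),\qquad \mu=m_2+m_3-m_1(x^{-2}-y^{-2}).
\end{equation}
(Eliminating $\mu$ gives Euler's quintic.) Adding them shows that
$\mu x^2y^3=(1-m_2)x^2+m_2y^2(x^2+1)$, which is the denominator of \eqref{beta}. Next,
\[
 \mu(2+\beta_1)=\tr L=(m_1+m_2)x^{-3}+m_2+m_3+(m_1+m_3)y^{-3}.
\]
Subtracting the two values of $\mu$ given by \eqref{gaps}, we obtain
$\mu\beta_1x^2y^3=m_1(y^3-x^3)+m_3x(y^3-1)$, which is the numerator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{split} and \ref{frame} give the sum of the systems \eqref{euler}. As
$\beta_0=0$, the block $l=0$ of \eqref{block} is the linearization of $\ddot z=-\mu f(z)$.
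For three bodies there is just one other block, the essential part, and by Lemma \ref{three}
its parameter is \eqref{beta}. For $n$ bodies, the block $l\ge1$ is this same system with
parameter $\beta_l$, which is positive by Lemma \ref{squares}.
\end{proof}

\section{A symmetric collinear $3$-body problem for each block}

For positive masses the parameter \eqref{beta} does not exceed $7$ (see
\cite[Section 2]{ZL2}), whereas the $4$-body example in \cite[Section 3]{ZL1} has
$\beta_2\approx15.4$. So the convention that $\beta$ is a free parameter cannot be dropped
from the theorem. Nevertheless every block comes from three bodies, if the middle mass may have
any sign. Given $\beta>0$, take
\[
 m_1=m_3=\frac{4\beta}{7(1+\beta)},\qquad m_2=\frac{7-\beta}{7(1+\beta)} .
\]
These masses add up to $1$. The configuration $(-1,0,1)$ is central, with
$\mu=m_2+m_1/4=1/(1+\beta)$. The vector $v=(m_2,-2m_1,m_2)$ completes $\one$ and $(-1,0,1)$ to
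a basis, and $Lv=v=\mu(1+\beta)v$. By \eqref{lin} and Proposition \ref{frame}, the variations
$\xi_i=v_iw$ are governed by \eqref{euler} with the given $\beta$.

Hence a block with $\beta_l<7$ is the essential part of an EEM with three positive masses. If
$\beta_l=7$ the middle body is massless, and if $\beta_l>7$ its mass is negative. In these two
cases \eqref{newton} is read as the equation for the accelerations $\ddot q_i$.

\section{Appendix: A proof of Lemma \ref{squares}}

Set $f(0)=0$ and
\[
 T_{ijk}=f(a_j-a_i)+f(a_k-a_j)+f(a_i-a_k).
\]
Since $f$ is odd, $T_{ijk}$ is alternating in its indices. By \eqref{cc} and $\sum_km_k=1$,
\begin{equation}\label{pair}
 \sum_k m_kT_{ijk}=f(a_j-a_i)-\mu(a_j-a_i).
\end{equation}
If $\ip v\one=0$, then $\ip vv=\sum_{i<j}m_im_j(v_j-v_i)^2$. Put
$E_{ij}=(v_j-v_i)^2/(a_j-a_i)$ for $i<j$. Multiply \eqref{pair} by $m_im_jE_{ij}$ and sum over
$i<j$. By \eqref{L}, the right side becomes $\ip{Lv}{v}-\mu\ip vv$. On the left side each triple
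of bodies occurs three times, so
\[
 \ip{Lv}{v}-\mu\ip vv=\sum_{i<j<k}m_im_jm_k\,T_{ijk}\,(E_{ij}+E_{jk}-E_{ik}).
\]
For $i<j<k$, with gaps $g=a_j-a_i>0$ and $h=a_k-a_j>0$, we have
\[
 T_{ijk}=\frac1{g^2}+\frac1{h^2}-\frac1{(g+h)^2}>0,\qquad
 E_{ij}+E_{jk}-E_{ik}=\frac{gh}{g+h}\Big(\frac{v_j-v_i}{g}-\frac{v_k-v_j}{h}\Big)^2 .
\]
This proves \eqref{sos}, with $c_{ijk}=m_im_jm_k\,T_{ijk}\,gh/(g+h)>0$.

The right side of \eqref{sos} vanishes only if all the points $(a_i,v_i)$ lie on one line, that
is, only if $v$ is a combination of $\one$ and $a$. For $v=v^l$ with $l\ge1$ this is not the
case, and the left side equals $\mu\beta_l$. Hence $\beta_l>0$. \qed

\end{document}
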